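\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N^+}
\newcommand{\FF}{\mathcal F}

\title{Uniqueness sets and multipliers of model spaces and weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ and $J$ be arbitrary inner functions. We prove that every uniqueness set of the model space $K_J$ is a uniqueness set of $K_I$ if and only if a single nonzero function multiplies $K_I$ into $K_J$. This identifies Poltoratski's Toeplitz order with the order given by multipliers, and it comes with an exact formula for the least norm of a multiplier. We prove an analogous theorem for zero sets of Bergman spaces with arbitrary weights. We also show that a weighted Fock space on $\C^d$ is determined by its uniqueness sets, up to a zero-free factor.
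\end{abstract}
\maketitle

\section{Introduction}

The model space of an inner function $I$ on the upper half plane $\C_+$ is $K_I=\HH^2\ominus I\HH^2$, where $\HH^2$ is the Hardy space. A set is a \emph{uniqueness set} for a space of analytic functions if only the zero element vanishes on it. A \emph{multiplier} from one such space to another is an analytic function $m$ for which $f\mapsto mf$ maps the first into the second. If a nonzero multiplier exists, then every uniqueness set of the second space is a uniqueness set of the first. Our problem is the converse. Suppose that the zeros of each function of the first space are zeros of some nonzero function of the second. Is there one multiplier that accounts for all of them?

The question comes from the Beurling--Malliavin theory. In its extension by Makarov and Poltoratski \cite{MP1,MP2}, completeness problems and inverse spectral problems are reduced to uniqueness sets of model spaces, that is, to Toeplitz kernels $N[\bar I\theta]$. To compare such problems, Poltoratski \cite{Po} introduced the \emph{Toeplitz order}:
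\[
I\le_T J\quad\text{if}\quad N[\bar I\theta]\ne0\ \Longrightarrow\ N[\bar J\theta]\neq0\quad\text{for every inner }\theta .
\]
He showed that it properly extends the order defined by Toeplitz kernels in $\HH^\infty$. He also showed that Toeplitz equivalence of meromorphic inner functions corresponds to equality of de Branges spaces as sets.

Multipliers between model spaces have their own history. Crofoot \cite{Cr} studied the surjective ones. Garcia, Martin and Ross \cite{GMR} used multipliers to order partial isometries. Fricain, Hartmann and Ross \cite{FHR} gave a test for a given function to be a multiplier, which C\^amara and Partington \cite{CP} extended to Toeplitz kernels. Whether a nonzero multiplier exists is a different matter, and here bounds on the derivative have been the usual tool. If $I'$ is bounded on $\R$, then $K_I\subset\HH^\infty$ \cite{Dy2}, so every element of $N[\bar JI]$ is a multiplier. Fricain and Rupam \cite{FR} obtained conditions for existence in terms of Beurling--Malliavin densities when $|I'|\asymp1$. The need for such bounds in the theory of Toeplitz kernels led Rupam \cite{Ru} to study the spectra of inner functions with bounded derivative. Her examples and Baranov's show that even a regular separated sequence need not be such a spectrum.

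We do not pursue the description of these spectra. We show instead that the comparison of uniqueness sets needs no hypothesis on the inner functions: $I\le_TJ$ holds exactly when there is a nonzero multiplier from $K_I$ to $K_J$.

The same phenomenon occurs for Bergman and Fock spaces. Horowitz \cite{Ho} discovered that different Bergman spaces have different zero sets, and Shapiro \cite{Sh} brought Gaussian series into the subject. The closest result that we know is due to Lyons and Zhai \cite{LZ}. It implies, for \emph{radial} measures, that if $A^2(\nu)\not\subset A^2(\mu)$, then some zero set of $A^2(\nu)$ is a uniqueness set of $A^2(\mu)$. Their proof uses Jensen's formula on concentric circles. Without symmetry, inclusion is no longer the right condition, and an unknown multiplier has to be found. We find it for arbitrary weights and in any dimension.

\subsection{Preliminaries}
Let $\NN$ be the Smirnov class of $\C_+$, so that $\NN\cap L^p(\R)=\HH^p$; see \cite{Ga}. The inner functions $I,J$ are always nonconstant. In terms of boundary values,
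\[
K_I=\{f\in\HH^2: I\bar f\in\HH^2\},\qquad N[\bar I\theta]=\{f\in\HH^2:\theta f\in K_I\}.
\]
The space $N[\bar I\theta]$ is the kernel of the Toeplitz operator with symbol $\bar I\theta$. It lies in $K_I$ and contains the outer factor of each of its nonzero elements. The reproducing kernel of $K_I$ is
\[
k^I_\lambda(z)=\frac{i}{2\pi}\,\frac{1-\overline{I(\lambda)}I(z)}{z-\bar\lambda}.
\]
Fix $z_0\in\C_+$. For a finite set $\Lambda\subset\C_+\setminus\{z_0\}$, put
\[
d_I(\Lambda)=\max\{|f(z_0)|: f\in K_I,\ \|f\|\le1,\ f|_\Lambda=0\}.
\]
This is the distance from $k^I_{z_0}$ to the span of the $k^I_\lambda$, $\lambda\in\Lambda$. When these kernels are independent, its square is the quotient of the determinants $\det(k^I_\lambda(\lambda'))$ taken over $\Lambda\cup\{z_0\}$ and over $\Lambda$.

A meromorphic inner function (MIF) $J$ is an inner function that extends meromorphically to $\C$. Its spectrum is $\sigma(J)=\{x\in\R:J(x)=1\}$. We can write $J=E^\#/E$, where $E$ is entire with no zeros in $\C_+\cup\R$ and $E^\#(z)=\overline{E(\bar z)}$. The de Branges space $B_E=EK_J$ consists of entire functions without common zeros. It is invariant under $\#$ and under dividing out a zero \cite{dB}. We also use Krein's theorem: if $R$ is entire and $R,R^\#$ are of bounded type in $\C_+$, then $R$ has exponential type and $\int_\R\log^+|R|\,(1+x^2)^{-1}dx<\infty$. If $R,R^\#\in\NN$, the type is zero.

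A \emph{Hilbert space of analytic functions} on a domain $\Omega\subset\C^d$ is assumed to be nonzero and to have bounded point evaluations. Norm convergence then implies locally uniform convergence, and multipliers are bounded operators. A positive Radon measure $\mu$ on $\Omega$ is \emph{admissible} if $\sup_K|g|\le C_K\|g\|_{L^2(\mu)}$ for all compact $K\subset\Omega$ and all analytic $g$. The analytic functions in $L^2(\mu)$ form the Bergman space $A^2(\mu)$. For a continuous real function $\varphi$ on $\C^d$, the Fock space is $\FF_\varphi=A^2(e^{-2\varphi}dV)$.

In this setting zeros are counted with multiplicity. Thus $f$ and $g$ have the same \emph{zero set} if $g/f$ is analytic and zero-free. We write $H\prec H'$ if for every nonzero $f\in H$ there is an analytic $m_f\not\equiv0$ with $m_ff\in H'$. This says that every uniqueness set of $H'$, with multiplicities, is one of $H$.

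\subsection{Applications}
Here are two consequences of the theorems of the next section.

\begin{enumerate}
\item \emph{Completeness of exponentials.} Let $B_E$ be any de Branges space as above and let $a>0$. Exactly one of the following holds. Either some nonzero function of $B_E$ vanishes on a real set $\Lambda$ for which $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ is complete in $L^2(-a,a)$, or there is an entire $G\not\equiv0$ such that $GB_E$ is contained in the Paley--Wiener space $PW_a$. This is Theorem \ref{real} with $J=e^{2iaz}$; the function $G$ is entire because $B_E$ has no common zeros. There is no loss of $\varepsilon$ in the type and no condition on the phase of $E$.

\item \emph{Level sets of meromorphic functions.} Let $\Phi$ be a nonconstant meromorphic function in the disk or the plane, and let $\mu$ be admissible. Suppose that $\{\Phi=a\}$ is a zero set of $A^2(\mu)$ for a nonmeager set of values $a$. Then $\Phi$ is a quotient of two functions of $A^2(\mu)$ without common zeros, so all its level sets are zero sets. Indeed, write $\Phi=f_1/f_0$ with $f_0,f_1$ analytic and without common zeros, and apply Theorem \ref{berg} to their span. This is an analogue, for all weights, of the Nevanlinna--Frostman criterion for bounded characteristic.
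\end{enumerate}

\section{Main results}

We begin with model spaces.

\begin{theorem}\label{model}
For inner functions $I$ and $J$ the following are equivalent.
\begin{enumerate}
\item[(a)] $I\le_TJ$.
\item[(b)] Every uniqueness set $\Lambda\subset\C_+$ of $K_J$ is a uniqueness set of $K_I$.
\item[(c)] There is a constant $C$ such that $d_I(\Lambda)\le C\,d_J(\Lambda)$ for all finite $\Lambda$.
\item[(d)] There is a nonzero multiplier from $K_I$ to $K_J$.
\end{enumerate}
Moreover, the least constant in {\rm(c)} equals the least operator norm of a multiplier $m$ with $m(z_0)=1$.
\end{theorem}

\begin{corollary}\label{equiv}
The spaces $K_I$ and $K_J$ have the same uniqueness sets in $\C_+$ if and only if $K_J=mK_I$ for some analytic function $m$.
\end{corollary}

For MIFs the corollary is essentially Poltoratski's result quoted above. In spectral problems the sets of interest are real, and it is natural to ask whether they are enough to detect the order. They are, under a growth condition on $J$ alone. The condition holds whenever $J'$ is bounded, or has polynomial growth, on $\R$.

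\begin{theorem}\label{real}
Let $I,J$ be MIFs, and suppose that $\sum_{t\in\sigma(J)}(1+|t|)^{-s}<\infty$ for some positive integer $s$. Then {\rm(a)--(d)} are equivalent to
\begin{enumerate}
\item[(e)] Every uniqueness set $\Lambda\subset\R$ of $K_J$ is a uniqueness set of $K_I$.
\end{enumerate}
\end{theorem}

Next we turn to Bergman spaces. Here the first space is completely arbitrary.

\begin{theorem}\label{berg}
Let $\Omega\subset\C^d$ be a domain with finitely generated fundamental group. Let $H$ be a Hilbert space of analytic functions on $\Omega$ and let $\mu$ be admissible. Then every zero set of $H$ is a zero set of $A^2(\mu)$ if and only if $mH\subset A^2(\mu)$ for some zero-free analytic $m$. If there is no such $m$, then the functions whose zero set is a zero set of $A^2(\mu)$ form a meager subset of $H$.
\end{theorem}

In the classical Bergman space of the disk, subsets of zero sets are zero sets \cite{Ho}, so the theorem also compares uniqueness sets there. Fock spaces do not have this property in general, and their uniqueness sets need a separate argument.

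\begin{theorem}\label{fock}
\begin{enumerate}
\item[(1)] Let $\varphi,\psi$ be continuous on $\C^d$, with $\FF_\varphi,\FF_\psi\ne0$. Then $\FF_\varphi\prec\FF_\psi\prec\FF_\varphi$ if and only if $\FF_\psi=e^h\FF_\varphi$ for an entire function $h$.
\item[(2)] Let $\varphi\in C^2(\C)$ satisfy $\Delta\varphi\le C(1+|z|)^s$ for some $C,s>0$, and let $H$ be a Hilbert space of entire functions. Then $H\prec\FF_\varphi$ if and only if there is a nonzero multiplier from $H$ to $\FF_\varphi$.
\end{enumerate}
\end{theorem}

In view of the other statements, one might expect (2) to hold for all weights. It does not.

\begin{proposition}\label{counter}
There are $\varphi\in C^\infty(\C)$ and a two-dimensional space $H$ of entire functions such that $H\prec\FF_\varphi$, but the only multiplier from $H$ to $\FF_\varphi$ is zero.
\end{proposition}

We leave the following questions open.
\begin{enumerate}
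\item Is the growth condition in Theorem \ref{real} needed?
\item Does Theorem \ref{fock}(2) have an analogue for $d>1$?
\item What happens for two model or Bergman spaces with a common exponent $p\ne2$?
\end{enumerate}

\section{Proofs and details}

The proofs follow one plan. We first pass from one function at a time to sums $\sum|f_k|^2$. A minimax argument then gives one function that serves the whole space. This second step is modelled on Maurey's proof of his factorization theorems \cite{Ma}, and it rests on the following form of Ky Fan's lemma \cite{Fan}.

\begin{lemma}\label{minimax}
Let $X$ be a convex subset of a topological vector space, let $\mathcal L$ be a family of convex functions $X\to[0,\infty]$, and let $L_0\in\mathcal L$ and $0\le\gamma<\infty$. Suppose that
\begin{itemize}
\item $X_0=\{L_0\le\gamma+1\}$ is compact, and each $L\in\mathcal L$ is lower semicontinuous on $X_0$;
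\item $\inf_X\sum_{k=0}^nt_kL_k\le\gamma$ for all $L_1,\dots,L_n\in\mathcal L$ and all positive $t_0,\dots,t_n$ with sum $1$.
\end{itemize}
Then there is $x\in X$ with $L(x)\le\gamma$ for all $L\in\mathcal L$.
\end{lemma}

\begin{proof}
By compactness it suffices, given $L_1,\dots,L_n$ and $0<\varepsilon\le1$, to find $x$ with $L_k(x)\le\gamma+\varepsilon$ for $0\le k\le n$. Consider
\[
S=\{y\in\R^{n+1}:\text{ there is $x\in X$ with $L_k(x)\le y_k$ for all }k\}.
\]
This set is nonempty, convex, and stable under increasing the coordinates. If it misses $(\gamma+\varepsilon,\dots,\gamma+\varepsilon)$, separation gives a probability vector $t$ with $t\cdot y\ge\gamma+\varepsilon$ on $S$. Put $t'_k=(1-\delta)t_k+\delta/(n+1)$. For small $\delta>0$ we get $\sum t_k'L_k\ge(1-\delta)(\gamma+\varepsilon)>\gamma$ on $X$, a contradiction.
\end{proof}

For model spaces, the first step uses Dyakonov's version of the Fej\'er--Riesz theorem \cite{Dy1}. Call $(\theta,O)$ a \emph{pair} if $\theta$ is inner, $O\in\HH^2$ is outer, and $I\bar O=\theta O$. Then $O$ and $\theta O$ belong to $K_I$. The functions $\theta$ that occur are the total elements of \cite{Po}.

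\begin{lemma}\label{fejer}
If $f_k\in K_I$ and $0<\sum\|f_k\|^2<\infty$, then there is a pair $(\theta,O)$ with $|O|^2=\sum|f_k|^2$ almost everywhere on $\R$.
\end{lemma}

\begin{proof}
The function $I\sum|f_k|^2=\sum f_k\cdot I\bar f_k$ is a nonzero element of $\HH^1$. Factor it as $\theta O^2$. Then $|O|^2=\sum|f_k|^2$, and therefore $IO\bar O=\theta O^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
If $m$ is a multiplier and $f\in N[\bar I\theta]$, then $mf$ and $\theta mf$ lie in $K_J$. So (d) implies (a). Taking Blaschke products for $\theta$, we see that (a) implies (b). A multiplier with $m(z_0)=1$ gives (c), with $C$ equal to its norm. It remains to construct such a multiplier from (b), and from (c) with norm at most $C$.

Let $M=\{m\in\NN: J\bar I\bar m\in\NN\}$, a complex linear space. Since $J\,\overline{mf}=(J\bar I\bar m)(I\bar f)$,
\begin{equation}\label{into}
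m\in M,\ f\in K_I,\ mf\in L^2\quad\Longrightarrow\quad mf\in K_J.
\end{equation}
For a pair $(\theta,O)$ we have $J\,\overline{\theta mO}=(J\bar I\bar m)O$. As $O$ is outer, it follows that
\begin{equation}\label{kernel}
N[\bar J\theta]=\{mO: m\in M,\ mO\in L^2\}.
\end{equation}
For nonzero $f\in K_I$ define
\[
\rho(f)=\inf\{\|mf\|_{L^2}: m\in M,\ m(z_0)=1\}\in[0,\infty],\qquad \kappa=\sup_{\|f\|=1}\rho(f).
\]
Note that $|f|\le c|g|$ on $\R$ implies $\rho(f)\le c\rho(g)$.

Call a pair \emph{good} if $\theta$ is a Blaschke product, possibly constant, whose zeros are simple and different from $z_0$. If $(\theta,O)$ is a pair and $|a|<1$, then
\[
\Big(\frac{\theta-a}{1-\bar a\theta},\ (1-\bar a\theta)O\Big)
\]
is a pair. By Frostman's theorem \cite{Ga}, and because $\theta$ has at most countably many critical values, this pair is good for almost every $a$. By Lemma \ref{fejer}, for every nonzero $f\in K_I$ and $0<\varepsilon<1$ there is therefore a good pair with
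\begin{equation}\label{good}
(1-\varepsilon)|f|\le|O|\le(1+\varepsilon)|f|\quad\text{on }\R.
\end{equation}

\textbf{Step 1: (b) implies $\kappa<\infty$.} Let $(\theta,O)$ be a good pair and let $\Lambda$ be the zero set of $\theta$. The function $\theta O\in K_I$ vanishes on $\Lambda$, hence so does a nonzero function of $K_J$. Thus $N[\bar J\theta]\ne0$, and this kernel contains an outer function. By \eqref{kernel}, $\rho(O)<\infty$. By \eqref{good}, $\rho$ is finite on all nonzero elements of $K_I$.

If $\kappa=\infty$, choose unit vectors $f_k$ with $\rho(f_k)\ge4^k$. Lemma \ref{fejer} gives $O\in K_I$ with $|O|^2=\sum4^{-k}|f_k|^2$. Then $\rho(O)\ge2^{-k}\rho(f_k)\ge2^k$ for all $k$, which is impossible.

\textbf{Step 2: (c) implies $\kappa\le C$.} With $(\theta,O)$ good and $\Lambda$ as before, exhaust $\Lambda$ by increasing finite sets $\Lambda_n$. We have
\[
Cd_J(\Lambda_n)\ge d_I(\Lambda_n)\ge|\theta(z_0)O(z_0)|/\|O\|>0.
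\]
So there are $g_n\in K_J$ vanishing on $\Lambda_n$, with $g_n(z_0)=\theta(z_0)O(z_0)$ and $\|g_n\|\le C\|O\|$. A weak limit point vanishes on $\Lambda$. It has the form $\theta g$, where $g\in N[\bar J\theta]$, $g(z_0)=O(z_0)$ and $\|g\|\le C\|O\|$. By \eqref{kernel}, $\rho(O)\le C\|O\|$. Now \eqref{good} gives $\kappa\le C$.

\textbf{Step 3: the multiplier.} Suppose that $\kappa<\infty$. Fix a pair $(\theta_0,O_0)$ with $\|O_0\|=1$, and let
\[
X=\{m\in M: m(z_0)=1,\ mO_0\in L^2\}.
\]
By \eqref{kernel}, the map $m\mapsto mO_0$ identifies $X$ with a closed affine subspace of $\HH^2$, to which we give the weak topology. For unit vectors $f\in K_I$ put $L_f(m)=\|mf\|_{L^2}^2$, and let $L_0=L_{O_0}$. The sublevel sets of $L_0$ are weakly compact. Each $L_f$ is convex and, by Fatou's lemma, lower semicontinuous in norm. Hence it is weakly lower semicontinuous.

Given unit vectors $f_1,\dots,f_n$ and positive $t_0,\dots,t_n$ with sum $1$, Lemma \ref{fejer} gives a unit vector $O\in K_I$ with $|O|^2=t_0|O_0|^2+\sum_{k\ge1} t_k|f_k|^2$. Since $t_0>0$, the condition $mO\in L^2$ implies $mO_0\in L^2$. Therefore
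\[
\inf_X\Big(t_0L_0+\sum_{k\ge1} t_kL_{f_k}\Big)=\rho(O)^2\le\kappa^2.
\]
Lemma \ref{minimax} yields $m\in M$ with $m(z_0)=1$ and $\|mf\|_{L^2}\le\kappa\|f\|$ on $K_I$. By \eqref{into}, $m$ is a multiplier.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equiv}]
Suppose that the uniqueness sets agree. Then there are nonzero multipliers $m$ from $K_I$ to $K_J$ and $m'$ from $K_J$ to $K_I$. The only multipliers of a model space into itself are the constants \cite{Cr,FHR}. So $mm'$ is a nonzero constant, and $K_J=mm'K_J\subset mK_I$. Conversely, if $K_J=mK_I$, then $m$ is zero-free because $K_J$ has no common zeros, and the uniqueness sets agree.
\end{proof}

Theorem \ref{real} depends on recognizing a nontrivial Toeplitz kernel from the level sets of an inner function.

\begin{lemma}\label{levels}
Let $J$ be as in Theorem \ref{real} and let $\theta$ be a nonconstant MIF. If none of the sets $\{x\in\R:\theta(x)=\alpha\}$, $|\alpha|=1$, is a uniqueness set of $K_J$, then $N[\bar J\theta]\ne0$.
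\end{lemma}

\begin{proof}
Write $J=E^\#/E$ and $\theta=F^\#/F$ as in the preliminaries. It suffices to find an entire $Q\not\equiv0$ with $QF,\,QF^\#\in B_E$, for then $QF/E\in N[\bar J\theta]$. The zeros of $F^\#-\alpha F$ are the real points where $\theta=\alpha$, and they are simple. So the spaces
\[
W_\alpha=\{Q\text{ entire}: Q\,(F^\#-\alpha F)\in B_E\}
\]
are nonzero. They are invariant under $\#$ and under dividing out a zero. Let $\sigma(J)=\{t_n\}$. By the Borel--Cantelli lemma, almost every $\alpha$ satisfies
\begin{equation}\label{BC}
|\theta(t_n)-\alpha|\ge(1+|t_n|)^{-s}\quad\text{for all but finitely many }n.
\end{equation}
Fix two such values $\alpha\ne\beta$.

\textbf{Case 1: $W_\alpha$ and $W_\beta$ are finite-dimensional.} Take a nonzero element of $W_\alpha$ that is real on $\R$. It has finitely many zeros, since dividing them out one by one gives linearly independent elements. Hence $W_\alpha$ contains a zero-free function $Q$ that is real on $\R$. Likewise $W_\beta$ contains such a function $Q_1$. Both $QF/E$ and $Q_1F/E$ are of bounded type in $\C_+$, hence so is $Q/Q_1$. By Krein's theorem $Q/Q_1=ce^{az}$ with $a$ real, and the logarithmic integral forces $a=0$. Thus $Q\in W_\alpha\cap W_\beta$, which gives $QF,\,QF^\#\in B_E$.

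\textbf{Case 2: one of them, say $W_\alpha$, is infinite-dimensional.} Then there is an entire $Q\not\equiv0$ with $z^{s+2}Q\in W_\alpha$. Put $G=Q(F^\#-\alpha F)$. Both $G$ and $G_1=z^{s+2}G$ belong to $B_E$. By \eqref{BC}, $|(QF)(t_n)|\le C|G_1(t_n)|$ for all but finitely many $n$.

Let $D=E-E^\#$. Its zeros are the $t_n$, and they are simple. The functions $D(z)/(z-t_n)$ are mutually orthogonal multiples of the reproducing kernels of $B_E$ at the points $t_n$ \cite{dB}. Bessel's inequality for $G_1$ shows that the series
\[
U(z)=\sum_n\frac{(QF)(t_n)}{D'(t_n)}\,\frac{D(z)}{z-t_n}
\]
converges unconditionally in $B_E$. In particular it converges absolutely at $z=i$. By dominated convergence, $U(iy)/D(iy)\to0$ as $y\to\pm\infty$. Also $U/D=(U/E)/(1-J)$ belongs to $\NN$, and so does $(U/D)^\#$. Next,
\[
\frac{QF}{D}=\frac{G/E}{(\theta-\alpha)(1-J)},\qquad
\Big(\frac{QF}{D}\Big)^{\#}=-\frac{\theta\,G^\#/E}{(1-\bar\alpha\theta)(1-J)}.
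\]
These functions belong to $\NN$, as the denominators are outer. At $z=iy$, $y\to+\infty$, the numerators are $O(y^{-s-2})$. The denominators are at least $cy^{-2}$ in modulus, because the Schwarz--Pick lemma gives $1-|\theta(iy)|\ge c/y$ and $1-|J(iy)|\ge c/y$.

The function $R=(QF-U)/D$ is entire. We have shown that $R,R^\#\in\NN$ and that $R$ tends to zero at both ends of the imaginary axis. By Krein's theorem $R$ has type zero, so $R\equiv0$ by the Phragm\'en--Lindel\"of principle. Thus $QF=U\in B_E$, and $QF^\#=G+\alpha QF\in B_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
A multiplier $m$ is analytic across $\R$, since $mk^I_{z_0}\in K_J$ and $k^I_{z_0}$ has no real zeros. So (d) implies (e).

Assume (e), and let $0\ne f\in N[\bar I\theta]$. If $\theta$ is constant, then $N[\bar J\theta]=K_J\ne0$. Otherwise $\theta=\theta f/f$ is a nonconstant MIF, and the nonzero function $(\theta-\alpha)f\in K_I$ vanishes on $\{\theta=\alpha\}$. By (e) and Lemma \ref{levels}, $N[\bar J\theta]\ne0$. This proves (a).
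\end{proof}

A general Hilbert space of analytic functions has no Fej\'er--Riesz theorem. We replace it by a Gaussian sum, as in \cite{Sh,LZ}, and average the logarithms of the individual multipliers. Fix $o\in\Omega$ and consider the two classes of analytic functions
\[
\mathcal S_1=\{m: m(o)=1\},\qquad \mathcal S_2=\{e^h: h(o)=0\}.
\]
Both are closed under locally uniform convergence. For $\mathcal S_2$, this follows from Hurwitz's theorem and the formula $dh=dm/m$, which also shows that $h$ depends continuously on $m=e^h$.

\begin{lemma}\label{average}
Let $H$ be a Hilbert space of analytic functions on a domain $\Omega$, let $\mu$ be admissible, and let $\mathcal S$ be $\mathcal S_1$ or $\mathcal S_2$.
\begin{enumerate}
\item[(i)] Suppose that $f_j\to f\ne0$ in $H$, $m_j\in\mathcal S$ and $\|m_jf_j\|_{L^2(\mu)}\le b$. Then a subsequence of $m_j$ converges locally uniformly to some $m\in\mathcal S$ with $\|mf\|_{L^2(\mu)}\le b$.
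\item[(ii)] Suppose that the set of $f\in H$ with $mf\in A^2(\mu)$ for some $m\in\mathcal S$ is nonmeager. Then there is a constant $B$ with the following property. If $f_0,\dots,f_n\in H$ and $\sum\|f_k\|^2=1$, there are a plurisubharmonic $u$ with $u(o)=0$ and a random function $g\in A^2(\mu)$ with $\|g\|\le B$, such that
\begin{equation}\label{major}
e^{2u}\sum_k|f_k|^2\le\E|g|^2\quad\text{on }\Omega.
\end{equation}
If $\mathcal S=\mathcal S_2$, then $u=\operatorname{Re}h$ with $h$ analytic and $h(o)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The products $m_jf_j$ are locally bounded. Given $a\in\Omega$, choose a vector $v$ such that the disk $\{a+\zeta v:|\zeta|\le1\}$ lies in $\Omega$ and $f$ has no zeros on its boundary circle. Then $|f_j(z+\zeta v)|\ge c>0$ for $|\zeta|=1$, $z$ near $a$ and large $j$. By the maximum principle, the $m_j$ are uniformly bounded near $a$. Montel's theorem and Fatou's lemma finish the proof.

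(ii) By (i), the sets
\[
\{f\ne0:\ \|mf\|_{L^2(\mu)}\le b\text{ for some }m\in\mathcal S\},\qquad b=1,2,\dots,
\]
are closed in $H\setminus\{0\}$. Their union is nonmeager, so one of them contains a closed ball. Fix this $b$, and let $f_*$ and $2r$ be the center and radius of the ball.

Let $\xi_k$ be independent standard complex Gaussians. Since $\E\|\sum\xi_kf_k\|^2=1$, the event $\|\sum\xi_kf_k\|\le2$ has probability at least $3/4$. Let $f$ be $f_*+r\sum\xi_kf_k$ conditioned on this event. It takes values in a compact subset $Y$ of our ball.

Fix $z$ with $w=\sum|f_k(z)|^2>0$. Before conditioning, $f(z)=r\sqrt w\,(c+\xi)$, where $c$ is a constant and $\xi$ is a standard complex Gaussian. The density of $\xi$ is at most $1/\pi$, so $\mathbb P(|c+\xi|^2<t)\le t$ and $\E\log^-|c+\xi|^2\le1$. After conditioning, the last expectation is at most $4/3$. Therefore
\begin{equation}\label{loglow}
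\E\log|f(z)|^2\ge\log(r^2w)-2 .
\end{equation}

By (i), the set $\{(f,m)\in Y\times\mathcal S:\|mf\|_{L^2(\mu)}\le b\}$ is a compact metric space, and it projects onto $Y$. A continuous surjection of compact metric spaces has a Borel right inverse. So we can choose $m$ as a Borel function of $f$, with values in a compact subset of $\mathcal S$. Put
\[
u=\E\log|m|,\qquad g=(e/r)\,mf,\qquad B=eb/r.
\]
The functions $\log|m|$ are locally uniformly bounded above and vanish at $o$. Hence $u$ is plurisubharmonic and $u(o)=0$. If $\mathcal S=\mathcal S_2$, then $u$ is the real part of the analytic function $\E\log m$. Finally, \eqref{loglow} and Jensen's inequality give
\[
2u(z)+\log w\le\E\log|g(z)|^2\le\log\E|g(z)|^2.
\]
At points where $w=0$, \eqref{major} is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{berg}]
A zero-free multiplier preserves zero sets. So it suffices to construct one, assuming that for a nonmeager set of $f\in H$ there is a zero-free $m_f$ with $m_ff\in A^2(\mu)$.

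Each $m_f$ induces a homomorphism $\pi_1(\Omega)\to\mathbb Z$, and there are only countably many of these. Thus there is a zero-free $q$ such that $m_f/q$ has an analytic logarithm for a nonmeager set of $f$. Replacing $\mu$ by the admissible measure $|q|^2\mu$, we may assume that $q=1$. Then Lemma \ref{average}(ii) applies with $\mathcal S=\mathcal S_2$.

Let $X$ be the space of analytic $h$ with $h(o)=0$, with the topology of locally uniform convergence. For unit vectors $f\in H$ put
\[
L_f(h)=\int e^{2\operatorname{Re}h}|f|^2d\mu .
\]
These functions are convex, and their sublevel sets are compact by Lemma \ref{average}(i). Apply \eqref{major} to the functions $\sqrt{t_k}f_k$ and integrate. We get $\inf_X\sum t_kL_{f_k}\le B^2$ for every convex combination. Lemma \ref{minimax} gives $h$ with $\|e^hf\|_{L^2(\mu)}\le B\|f\|$ on $H$.
\end{proof}

For uniqueness sets, the same argument produces only a plurisubharmonic multiplier. We need it in a form that can be iterated. Call a measurable function $w\ge0$ on $\C^d$ \emph{contractive} for $H$ if $\int|f|^2w\,dV\le\|f\|^2$ for all $f\in H$.

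We use the following compactness theorem \cite[Theorems 3.2.12 and 3.2.13]{H2}. A sequence of plurisubharmonic functions that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{loc}$ to a plurisubharmonic $u$. Along this subsequence, $\limsup u_j\le u$ everywhere.

\begin{lemma}\label{psh}
Let $H\prec\FF_\varphi$ on $\C^d$. There are $\gamma>0$ and a convex set $\mathcal U$ of plurisubharmonic functions, compact in $L^1_{loc}$, such that
\begin{enumerate}
\item[(i)] $\gamma^{-1}e^{2u-2\varphi}$ is contractive for $H$ for every $u\in\mathcal U$;
\item[(ii)] if $w$ is contractive for $\FF_\varphi$, then $\gamma^{-1}e^{2u}w$ is contractive for $H$ for some $u\in\mathcal U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $m_f$ is nonzero at some point of a fixed countable dense set. By Baire's theorem we can choose $o$ so that Lemma \ref{average}(ii) applies with $\mathcal S=\mathcal S_1$. Put $\gamma=2B^2$. Let $X\subset L^1_{loc}$ consist of the plurisubharmonic $u$ with $u(o)\ge0$.

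Fix a unit vector $f_0\in H$. We claim that
\[
X_1=\Big\{u\in X:\int|f_0|^2e^{2u-2\varphi}dV\le\gamma+1\Big\}
\]
is compact. For $u\in X_1$, the plurisubharmonic functions $|f_0|^2e^{2u}$ are locally uniformly bounded, by the mean value inequality. The maximum principle, used as in Lemma \ref{average}(i), shows that $X_1$ is locally uniformly bounded above. The claim follows from the compactness theorem and Fatou's lemma. Let $\mathcal U$ be the set of $u\in X$ satisfying (i). It is a closed convex subset of $X_1$.

Given $w$ as in (ii), put $L_f(u)=\int|f|^2e^{2u}(w+e^{-2\varphi})\,dV$ for unit vectors $f\in H$. These functions are convex and lower semicontinuous on $X$, and $\{L_{f_0}\le\gamma+1\}\subset X_1$. By \eqref{major}, each convex combination of them has infimum at most $2B^2$. Lemma \ref{minimax} gives $u\in X$ with $L_f(u)\le\gamma$ for all $f$. This $u$ lies in $\mathcal U$ and satisfies (ii).
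\end{proof}

\begin{proof}[Proof of Theorem \ref{fock}(1)]
Sufficiency is clear. For necessity, let $\mathcal U$ and $\mathcal V$ be the sets given by Lemma \ref{psh} for $\FF_\varphi\prec\FF_\psi$ and $\FF_\psi\prec\FF_\varphi$, respectively. Let $\gamma$ be the larger of the two constants.

The weight $e^{-2\psi}$ is contractive for $\FF_\psi$. Applying (ii) alternately in the two directions, we find $u_k\in\mathcal U$ and $v_k\in\mathcal V$ such that
\[
\gamma^{-2n}\exp\Big(2\sum_{k=1}^n(u_k+v_k)\Big)e^{-2\psi}
\]
is contractive for $\FF_\psi$ for each $n$. Let $U_n\in\mathcal U$ and $V_n\in\mathcal V$ be the arithmetic means of $u_1,\dots,u_n$ and of $v_1,\dots,v_n$. For a unit vector $g\in\FF_\psi$,
\[
\int\big(e^{U_n+V_n}/\gamma\big)^{2n}|g|^2e^{-2\psi}dV\le1 .
\]
Along a subsequence, $U_n\to u\in\mathcal U$ and $V_n\to v\in\mathcal V$ almost everywhere. Fatou's lemma gives $u+v\le\log\gamma$ almost everywhere, hence everywhere.

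A plurisubharmonic function on $\C^d$ that is bounded above is constant. So $u+v$ is constant, and $u$ is pluriharmonic. Write $u=\operatorname{Re}h$ with $h$ entire. Property (i) for $u$ and for $v$ gives $e^h\FF_\varphi\subset\FF_\psi$ and $e^{-h}\FF_\psi\subset\FF_\varphi$.
\end{proof}

For part (2) we replace a subharmonic function by an entire one. Put $r(z)=(1+|z|)^{-s}$, and let $u^\circ(z)$ be the area mean of $u$ over the disk with center $z$ and radius $r(z)$. The next lemma is a variant of the estimates of Khabibullin and Baiguskarov \cite{KB}.

\begin{lemma}\label{minor}
If $u\not\equiv-\infty$ is subharmonic on $\C$, then $\log|m|\le u^\circ$ for some entire $m\not\equiv0$.
\end{lemma}

\begin{proof}
It suffices to obtain the inequality up to an additive constant. Let $\nu$ be the Riesz measure of $u$, and put $\ell_\zeta(z)=\log\big(|z-\zeta|/(1+|\zeta|)\big)$. The mean of $\log|\cdot-\zeta|$ over our disk is at least $\log\max(|z-\zeta|,r(z)/2)$. Since $1+|\zeta|\le1+|z|+|z-\zeta|$, we obtain
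\begin{align*}
\ell_\zeta^\circ(z)&\ge-(s+1)\log(1+|z|)-\log3&&\text{for all }\zeta,\\
\ell_\zeta^\circ(z)&\ge\log(1+|z|)-C_R&&\text{for }|\zeta|\le R.
\end{align*}

If $\nu$ is finite, then $u=p+\operatorname{Re}h$, where $p=\int\ell_\zeta\,d\nu(\zeta)$ and $h$ is entire. Choose $R$ with $\nu\{|\zeta|\le R\}\ge(s+1)\,\nu\{|\zeta|>R\}$. The two estimates show that $p^\circ$ is bounded below, and we take $m=e^h$.

If $\nu$ is infinite, choose $R$ with $\nu\{|\zeta|\le R\}\ge s+3$. Then $u=p+v$, where $p=\int_{|\zeta|\le R}\ell_\zeta\,d\nu(\zeta)$ and $v$ is subharmonic. By the H\"ormander--Bombieri theorem \cite[Section 4.4]{H1}, there is an entire $m\not\equiv0$ with $\int|m|^2e^{-2v}(1+|z|^2)^{-3}dV<\infty$. The mean value inequality and Jensen's inequality give
\[
\log|m|-v^\circ\le\tfrac12\log\big[(|m|^2e^{-2v})^\circ\big]\le(s+3)\log(1+|z|)+C\le p^\circ+C'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{fock}(2)]
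Again sufficiency is clear. If $H\prec\FF_\varphi$, take $u\in\mathcal U$ from Lemma \ref{psh} and $m$ from Lemma \ref{minor}. The upper bound on $\Delta\varphi$ gives $\varphi^\circ\le\varphi+C$. Thus, for nonzero $f\in H$,
\[
\log|mf|-\varphi\le(u+\log|f|-\varphi)^\circ+C.
\]
By Jensen's inequality, $|mf|^2e^{-2\varphi}\le C\big(|f|^2e^{2u-2\varphi}\big)^\circ$. Integrate, using Fubini's theorem and the fact that $r(z)\asymp r(\zeta)$ for $|z-\zeta|\le1$. We get
\[
\|mf\|_{\FF_\varphi}^2\le C\int|f|^2e^{2u-2\varphi}dV\le C\gamma\|f\|^2.\qedhere
\]
\end{proof}

We finish with the counterexample. It exploits the divergence of $\int_{|a|<1}|a|^{-2}dV(a)$.

\begin{proof}[Proof of Proposition \ref{counter}]
For a unit vector $\tau=(\tau_0,\tau_1)\in\C^2$, let
\[
\chi_\tau(a)=|\tau_0+\tau_1a|^2/(1+|a|^2)\le1 .
\]
We claim that for each $\delta>0$ there are points $a_1,\dots,a_L\in\C$ with the following property. For every $\tau$ there are $p_j\ge0$ such that
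\begin{equation}\label{block}
\frac1L\sum_jp_j=1,\qquad\frac1L\sum_jp_j^2\chi_\tau(a_j)\le\delta .
\end{equation}
Indeed, the mean of $1/(\chi_\tau+\eta)$ over the Riemann sphere is $\log(1+1/\eta)$ for every $\tau$. Fix $\eta>0$ so that this exceeds $2/\delta$. These functions are equicontinuous, so for sufficiently well distributed points $a_j$, the average $M_\tau$ of the numbers $1/(\chi_\tau(a_j)+\eta)$ is at least $1/\delta$ for all $\tau$. Now take $p_j=M_\tau^{-1}(\chi_\tau(a_j)+\eta)^{-1}$.

Let $P_\tau$ be the polynomial of degree less than $L$ with $P_\tau(e^{2\pi ij/L})=p_j$. Its constant term is $1$, and its coefficients have modulus at most $1$. Hence
\begin{equation}\label{poly}
|P_\tau(x)-1|\le2|x|\ \text{ if }|x|\le\tfrac12,\qquad|P_\tau(x)|\le L\max(1,|x|)^{L-1}.
\end{equation}

Put $R_n=4^n$ for $n\ge1$. We choose integers $L_n,D_n$ inductively. Set
\[
C_n=4\prod_{k<n}L_k(2R_n/R_k)^{L_kD_k}.
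\]
Take $L_n$, $a_{n,j}$ and $P_{n,\tau}$ as above for $\delta=2^{-n}/(nC_n^2)$. Then choose $D_n$ with $2^{D_n}\ge4^nC_nL_n$. By \eqref{poly}, the product
\[
m_\tau(z)=\prod_{n\ge1}P_{n,\tau}\big((z/R_n)^{D_n}\big)
\]
is entire, $m_\tau(0)=1$, and
\begin{equation}\label{prod}
|m_\tau(z)|\le C_n\big|P_{n,\tau}\big((z/R_n)^{D_n}\big)\big|\le T_n:=C_nL_n2^{(L_n-1)D_n},\qquad|z|\le2R_n .
\end{equation}

Let $\nu_n$ be the uniform probability measure on the points $R_ne^{2\pi il/(L_nD_n)}$, $1\le l\le L_nD_n$. All these points form a discrete set. So there is an entire $\Phi$ whose value at the $l$-th point of the $n$-th circle is $a_{n,j}$, where $j\equiv l\pmod{L_n}$. Let $H$ be the span of $1$ and $\Phi$. Let $\sigma_n$ be normalized arc length on $|z|=2R_n$, and put
\[
\lambda_n=n\nu_n+2^{-n}T_n^{-2}\sigma_n .
\]
By \eqref{block} and \eqref{prod}, $\int|m_\tau|^2\chi_\tau(\Phi)\,d\lambda_n\le2^{1-n}$ for every $\tau$.

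The functions $|m_\tau|^2\chi_\tau(\Phi)$ are equicontinuous on compact sets. Convolve $\lambda_n$ with a smooth radial probability density supported in a sufficiently small disk, of radius at most $1$. We obtain a smooth $w_n\ge0$ with $\int|m_\tau|^2\chi_\tau(\Phi)w_n\,dV\le2^{2-n}$ for every $\tau$. By \eqref{prod}, there is also a smooth $w_0>0$ with $\int|m_\tau|^2w_0\,dV\le1$ for every $\tau$. Define the smooth function $\varphi$ by
\[
(1+|\Phi|^2)\,e^{-2\varphi}=\sum_{n\ge0}w_n .
\]
Then $m_\tau(\tau_0+\tau_1\Phi)\in\FF_\varphi$ for all $\tau$, so $H\prec\FF_\varphi$.

Now let $m=\sum c_kz^k$ be a multiplier from $H$ to $\FF_\varphi$, scaled so that $\|m\|_{\FF_\varphi}^2+\|m\Phi\|_{\FF_\varphi}^2\le1$. Since $|m|^2$ is subharmonic,
\[
\int|m|^2d\lambda_n\le\int|m|^2w_n\,dV\le1.
\]
In particular $\int|m|\,d\nu_n\le n^{-1/2}$, and $|c_l|(2R_n)^l\le2^{n/2}T_n$ for all $l$. Fix $k$. For large $n$ we have $k<L_nD_n$, and then
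\[
\int m(z)(z/R_n)^{-k}d\nu_n=\sum_{j\ge0}c_{k+jL_nD_n}R_n^{k+jL_nD_n}.
\]
It follows that
\[
|c_k|\le|c_k|R_n^k\le n^{-1/2}+2^{n/2}T_n\,2^{1-L_nD_n}\le n^{-1/2}+2^{1+n/2}4^{-n}.
\]
Letting $n\to\infty$ gives $c_k=0$. Hence $m\equiv0$.
\end{proof}

\end{document}
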